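\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\del}{\mathrm{del}}
\newcommand{\cpy}{\mathrm{copy}}
\newcommand{\src}{\mathrm{src}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[Channels of a fixed dimension are complete]{Channels of one fixed
dimension are complete for Markov categories and causal quantum circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum channels on qutrits satisfy no equations beyond the axioms of
symmetric monoidal categories with discarding. Stochastic matrices on seven
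points satisfy none beyond the axioms of Markov categories. In each case, a
single interpretation separates all inequivalent circuits. If copying is
allowed and normalization is dropped, no fixed dimension is complete.
\end{abstract}

\maketitle

\section{Introduction}

A class of models is \emph{complete} for a graphical language if every
equation valid in those models can be derived by manipulating diagrams.
Hasegawa, Hofmann, and Plotkin proved completeness of finite dimensional
vector spaces for traced symmetric monoidal categories \cite{HHP}. Selinger
proved it for Hilbert spaces and dagger compact closed categories
\cite{Sel}, and Kissinger for matrices and hypergraph categories \cite{Kis}.
These proofs build the model out of the diagram, so the dimension grows with
the equation. Selinger asked whether one fixed dimension is enough. He
recorded a counterexample of Par\'e in dimension $2$, and left dimension $3$
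open.

The models in these theorems consist of arbitrary linear maps. The processes
that can be run without postselection are the normalized ones: stochastic
matrices and quantum channels. They have graphical languages of their own,
namely those of Markov categories \cite{CJ,Fri} and of symmetric monoidal
categories with discarding \cite{CL}. Fritz and Liang described free Markov
categories combinatorially \cite{FL}, extending work of Corradini and
Gadducci \cite{CG}. We know of no earlier theorem that finite stochastic
matrices or channels are complete for these languages, even in unbounded
dimension.

Here we prove completeness for both languages, and answer the question of
bounded dimension for both. Three-dimensional quantum systems and
seven-valued classical variables suffice, however large the circuits are and
however they are wired. The theorem also covers circuits that mix the two
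kinds of wire. Because the dimension is fixed, we obtain one faithful
interpretation, a compactness theorem for systems of equations, and a
decision procedure for recursively defined families of circuits. We also
show that with copying but without normalization, the answer is negative in
every dimension. We do not settle Selinger's question for the full language
of dagger compact closed categories, where closed diagrams and feedback
occur.

Section~\ref{sec-statement} states the results. Sections~\ref{sec-reductions}
and~\ref{sec-informal} explain the proof, and Section~\ref{sec-technical}
gives it in full. Section~\ref{sec-general} contains the consequences, the
negative result, and the remaining open problems.

\section{Statement of the main result}\label{sec-statement}

Fix a countable \emph{signature}. It consists of object variables, each
declared \emph{classical} or \emph{quantum}, and morphism variables
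\[ f:A_1\otimes\dots\otimes A_p\to B_1\otimes\dots\otimes B_q
   \qquad(p,q\geq 0). \]
\emph{Terms} are built by composition and tensor product from morphism
variables, identities, symmetries, a map $\del_A:A\to I$ for each object
variable $A$, and a map $\cpy_A:A\to A\otimes A$ for each classical $A$.
The \emph{causal axioms} are:
\begin{enumerate}
\item the axioms of symmetric monoidal categories;
\item for classical $A$, the maps $\cpy_A$ and $\del_A$ form a cocommutative
  comonoid;
\item (normalization) for each $f$ as above,
  $(\del_{B_1}\otimes\dots\otimes\del_{B_q})\circ f
  =\del_{A_1}\otimes\dots\otimes\del_{A_p}$.
\end{enumerate}
If all object variables are classical, these are the axioms of Markov
categories. If all are quantum, they are the axioms of symmetric monoidal
categories whose unit is terminal.

We describe channels in the Heisenberg picture. A \emph{standard
interpretation} sends every classical object variable to the algebra $\C^7$
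of functions on seven points, and every quantum one to the algebra of
$3\times3$ matrices. It sends each $f$ to a unital completely positive map
\[ \sem f:\sem{B_1}\otimes\dots\otimes\sem{B_q}\longrightarrow
   \sem{A_1}\otimes\dots\otimes\sem{A_p}. \]
The map $\del_A$ denotes the unit of $\sem A$, and $\cpy_A$ denotes its
multiplication. Between classical objects, $\sem f$ is just a stochastic
matrix. Between quantum objects, it is the adjoint of a completely positive
trace preserving map.

\begin{thm}\label{thm-main}
There is a standard interpretation $\sem{-}$ such that, for all terms $M,N$
of the same type, $\sem M=\sem N$ if and only if $M=N$ follows from the
causal axioms. In particular, an equation that holds in every standard
interpretation is derivable.
\end{thm}

In other words, the free Markov category on a countable signature has a
faithful Markov functor to finite stochastic matrices. Likewise, the free
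symmetric monoidal category with discarding has a faithful symmetric
monoidal functor to channels on qutrits.

Axioms (1) and (2) alone, with all object variables classical, define
\emph{gs-monoidal categories}. Their morphism variables may be interpreted
by arbitrary matrices.

\begin{thm}\label{thm-negative}
There is a signature with one classical object variable and three morphism
variables that has the following property. For every $n$, some equation
holds for all complex matrices on sets of size at most $n$, but does not
follow from the axioms of gs-monoidal categories.
\end{thm}

\section{Reductions}\label{sec-reductions}

Three simplifications lead to a purely combinatorial problem.

\begin{itemize}
\item We may work with \emph{reduced} diagrams, in which every box has a
  directed path to an output. Normalization removes all other boxes
  (Lemma~\ref{lem-graphical}).
\item We may assume that there are no inputs and exactly one output, called
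  the \emph{root}. As in \cite{HHP,Sel}, this is arranged by composing with
  fresh morphism variables (Section~\ref{sec-final}).
\item We may ignore positivity. Channels have nonempty interior in the
  affine space of unital maps, and denotations are polynomial functions on
  that space (Lemma~\ref{lem-generic}).
\end{itemize}

\section{Informal outline of the result}\label{sec-informal}

Take $h:I\to A$ and $g:A\otimes A\to A$, with $A$ classical. Let $M$ be the
circuit
\[ a\sim h;\qquad b\sim h;\qquad c\sim g(a,b);\qquad
   \text{return }(c,c,a), \]
and feed its three outputs into a fresh box $r$. A depth-first search
backwards from $r$ visits every input port. We number the ports in the order
in which the search finishes with them, and call this number the
\emph{rank}.
\[
\begin{array}{l|ccccc}
\text{port} & g,1 & g,2 & r,1 & r,2 & r,3\\ \hline
\text{rank} & 1&2&3&4&5\\
\text{value read} & a&b&c&c&a
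\end{array}
\]
Such a numbering is a classical way to put a rooted graph with ordered ports
into canonical form. The difficulty is that a wire of fixed dimension cannot
carry a rank.

Instead we make the rank appear as an \emph{exponent}. A snapshot of the
search labels each port $0$ (not reached), $1$ (on the current path), or $2$
(finished). A box on the current path guesses the input through which the
path continues. It labels the inputs to the left of that one $2$, and those
to the right $0$. A finished box labels all its inputs $2$. When different
labels arrive at a box, the largest wins.

The last rule removes all wrong guesses. Suppose that in our example the
path leaves $r$ through its second input. Then the first input is labelled
$2$, so the box $g$ is finished, and the path is absorbed there. In general
a path survives only if it is the leftmost path to its endpoint. Hence each
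port has exactly one snapshot that stops there, and the number of $2$'s in
that snapshot is its rank. Giving every $2$ the weight $x$ produces the
monomial $x^{\text{rank}}$.

Now take two snapshots at once, with weights $x$ and $y$, and require them
to stop at ports that read from the same box. If that box contributes a
variable $z_h$ or $z_g$ according to its label, we obtain
\[ (xy+x^2y^2+x^5y^5+xy^5)\,z_h+(x^3y^3+x^4y^4+x^3y^4)\,z_g . \]
This polynomial determines the circuit. For instance, returning $(c,c,b)$
would change $xy^5$ to $x^2y^5$.

Two nested snapshots need six labels, and a seventh marks the ports where
they stop. The seven labels become a basis of $\C^7$ in which copying
computes the join. They also fit into the nine-dimensional space of
observables of a qutrit.

\section{Technical development}\label{sec-technical}

\subsection{Diagrams}

\begin{defi}
A \emph{diagram} of a given type consists of a finite set of \emph{boxes},
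each labelled by a morphism variable, and a function $\src$ from targets to
sources. The \emph{sources} are the inputs of the diagram and the outputs of
its boxes. The \emph{targets} are the outputs of the diagram and the inputs
of its boxes. We require that $\src$ preserve object variables, that a
quantum source have at most one preimage, and that there be no directed
cycle of boxes.

An \emph{isomorphism} of diagrams is a label-preserving bijection of boxes
that commutes with $\src$. Port numbers, and the inputs and outputs of the
diagram, are kept fixed. A diagram is \emph{reduced} if every box has a
directed path to an output of the diagram.
\end{defi}

Each term has a diagram, found by tracing every target back through
identities, symmetries, and copy maps. Deleting the boxes with no directed
path to an output gives the \emph{reduced diagram} of the term. The
following fact is standard; for Markov categories, see \cite{FL}.

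\begin{lem}\label{lem-graphical}
Terms with isomorphic reduced diagrams are equal by the causal axioms.
\end{lem}

\begin{proof}
Regard $\cpy$ and $\del$ as extra boxes. By the coherence theorem for
symmetric monoidal categories \cite{JS}, a term is determined, up to
axiom~(1), by the resulting string diagram. Each source is joined to its
targets by a tree of copy and discard boxes. By axiom~(2), this tree can be
replaced by any other tree with the same targets. For a quantum source it is
just a wire or a single discard. So terms with isomorphic diagrams are
equal.

If a diagram is not reduced, then by acyclicity it has a box none of whose
outputs is a value of $\src$. All outputs of this box are discarded, so
axiom~(3) replaces it by discards on its inputs. Repeating this step
produces the reduced diagram.
\end{proof}

\subsection{Interpretations and state sums}

For an object variable $A$, let $V_A$ be the real vector space of
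self-adjoint elements of $\sem A$. It has dimension $7$ or $9$. A
\emph{formal interpretation} assigns to each morphism variable $f$ a
real-linear map
\[ V_{B_1}\otimes\dots\otimes V_{B_q}\longrightarrow
   V_{A_1}\otimes\dots\otimes V_{A_p} \]
that preserves the unit. Terms are evaluated as before, and the causal
axioms hold. The standard interpretations are exactly the formal ones whose
complexifications are completely positive.

Our seven labels form the set
\[ \Lambda=\{(s,s') : s,s'\in\{0,1,2\},\ s\leq s'\}\cup\{\top\}. \]
Pairs are ordered componentwise, and $\top$ is the greatest element. This is
a join-semilattice with least element $\mathbf 0=(0,0)$.

For classical $A$, identify the seven points with $\Lambda$, and let
$e_\lambda\in V_A$ be the indicator function of $\{\mu:\mu\geq\lambda\}$.
By triangularity these functions form a basis. They satisfy
\[ e_{\mathbf 0}=1,\qquad e_\lambda e_\mu=e_{\lambda\vee\mu}. \]
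For quantum $A$, choose a basis of $V_A$ consisting of seven vectors
$e_\lambda$, with $e_{\mathbf 0}=1$, and two further vectors.

In these bases, the image of $1\otimes\dots\otimes1$ under each $\sem f$ is
prescribed, and all other matrix entries are free. We call the free entries
the \emph{coordinates} of the formal interpretation. For every term $M$, the
entries of $\sem M$ are polynomials with integer coefficients in finitely
many coordinates.

\begin{lem}\label{lem-generic}
There is a standard interpretation that separates any two terms separated by
some formal interpretation.
\end{lem}

\begin{proof}
The domain and codomain of $\sem f$ are direct sums of matrix algebras. A
map between them is completely positive if and only if the Choi matrices of
all its blocks are positive semidefinite \cite{Choi}. Consider the unital
map $X\mapsto\tau(X)1$, where $\tau$ is a faithful tracial state. Its Choi
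matrices are positive definite. Hence, for each $f$, some open box of
coordinates consists of completely positive maps.

There are countably many coordinates in all. Choose them one after another
inside these boxes so that they are algebraically independent over $\Q$. No
nonzero integer polynomial vanishes at the resulting point.
\end{proof}

A \emph{weight system} $W$ gives, for each $f$ with $p$ inputs and $q$
outputs, a function $W_f:\Lambda^q\times\Lambda^p\to\R$. We require
$W_f(\vec{\mathbf 0},\vec\iota)$ to be $1$ if $\vec\iota=\vec{\mathbf 0}$,
and $0$ otherwise. It defines a formal interpretation by
\[ \sem f(e_{o_1}\otimes\dots\otimes e_{o_q})
   =\sum_{\vec\iota\in\Lambda^p}W_f(\vec o,\vec\iota)\,
     e_{\iota_1}\otimes\dots\otimes e_{\iota_p}, \]
with all other basis tensors sent to $0$.

Let $M$ be a term with no inputs and one output. That output is a target,
which we call the \emph{root}. Extend any labelling $\ell$ of the targets by
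$\Lambda$ to the sources, by
$\ell(s)=\bigvee\{\ell(t):\src(t)=s\}$. The empty join is $\mathbf 0$. Then
\begin{equation}\label{eqn-sum}
 \sem M(e_{(1,1)})=\sum_{\ell}\ \prod_{b}
 W_{f(b)}\bigl(\ell(\text{outputs of }b),\ \ell(\text{inputs of }b)\bigr),
\end{equation}
where $f(b)$ is the label of the box $b$, and $\ell$ ranges over the
labellings that give the root the label $(1,1)$.

To see this, evaluate backwards from the root. A source with no target
receives $1=e_{\mathbf 0}$. A source with several targets is classical, and
receives the product of their basis vectors, which is the basis vector of
the join. Each box then expands the basis tensor on its outputs into basis
tensors on its inputs. By Lemma~\ref{lem-graphical}, we may compute
\eqref{eqn-sum} on the reduced diagram of $M$.

\subsection{Addresses and searches}

Until Section~\ref{sec-final}, fix a reduced diagram $M$ with no inputs and
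one output. Every source is then an output of a box. If $\src(t)$ is the
$j$th output of $b$, we say that $t$ \emph{points at} $b$, and write
$b(t)=b$ and $j(t)=j$.

\emph{Addresses} are finite sequences of positive integers, defined
recursively together with their targets. The empty sequence is an address,
and its target is the root. If $\alpha$ is an address with target
$t_\alpha$, and the box $b_\alpha=b(t_\alpha)$ has an $i$th input, then
$\alpha i$ is an address whose target is that input. There are finitely many
addresses, because $M$ is acyclic. Every target has an address, because $M$
is reduced.

We say that $\beta$ is \emph{left of} $\alpha$ if they differ at some
position where both are defined, and $\beta$ has the smaller entry at the
first such position. Write $\beta\preceq\alpha$ if $\beta$ is left of
$\alpha$, or if $\alpha$ is a prefix of $\beta$. This is a linear order: it
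is the postorder on the tree of addresses. We use three facts. The first is
acyclicity, and the other two follow from the definition of $\preceq$.

\begin{enumerate}
\item[(A)] If $\beta\neq\gamma$ and $b_\beta=b_\gamma$, then neither address
  is a prefix of the other.
\item[(B)] If $\beta\preceq\alpha$, then every extension of $\beta$ is
  $\preceq\alpha$.
\item[(C)] If $\beta i\preceq\alpha$, then $\beta\preceq\alpha$ or $\beta$ is
  a proper prefix of $\alpha$.
\end{enumerate}

The \emph{canonical address} of a target is its least address. Number the
targets $1,2,\dots$ in the order of their canonical addresses, and write
$\rk(t)$ for the number of $t$. The root comes last. If $\alpha$ is the
canonical address of $t$, then
\[ C(t):=\{t_\beta:\beta\preceq\alpha\}=\{u:\rk(u)\leq\rk(t)\}. \]

\begin{defi}
The \emph{moves} of a box with $p$ inputs depend on a \emph{state} in
$\{0,1,2\}$. Each move is a labelling of the inputs by $\{0,1,2\}$.
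\begin{itemize}
\item In state $0$, the only move is $(0,\dots,0)$.
\item In state $2$, the only move is $(2,\dots,2)$.
\item In state $1$, there are two moves for each $i\in\{1,\dots,p\}$. Both
  label the inputs before the $i$th with $2$, and those after it with $0$.
  The move \emph{descend at $i$} labels the $i$th input $1$. The move
  \emph{stop at $i$} labels it $2$.
\end{itemize}
Given a labelling of all targets by $\{0,1,2\}$, the state of a box is the
largest label of a target pointing at it. The labelling is a \emph{search}
if the root has label $1$ and the inputs of each box are labelled by a move
for its state. The search \emph{stops at} $t$ if $t$ is the $i$th input of a
box in state $1$ whose move is to stop at $i$.
\end{defi}

\begin{lem}[Unique search]\label{lem-search}
For each target $t$ other than the root, exactly one search $\lambda_t$
stops at $t$, and it stops nowhere else. It gives the label $2$ to exactly
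$\rk(t)$ targets. Moreover, $\lambda_t\leq\lambda_{t'}$ pointwise if and
only if $\rk(t)\leq\rk(t')$.
\end{lem}

\begin{proof}
\emph{Uniqueness.} Consider any search. A target with label $1$, other than
the root, is an input of a box in state $1$. Some target with label $1$
points at that box. By acyclicity, this leads back to the root. Since a box
has at most one input with label $1$, the targets with label $1$ are the
$t_\gamma$, where $\gamma$ runs over the prefixes of a single address
$\delta$. Only the boxes $b_\gamma$ can be in state $1$, and all of them
except $b_\delta$ descend. So the search stops at most once.

Suppose it stops at $t=t_\alpha$, where $\alpha=\delta i$. Then all the
boxes $b_\gamma$ are in state $1$. We claim that the targets with label $2$
are exactly the $t_\beta$ with $\beta\preceq\alpha$.

Every $\beta\preceq\alpha$ begins with an address $\gamma i'$, where
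$\gamma$ is a prefix of $\delta$ and the move of $b_\gamma$ labels its
$i'$th input $2$. The label $2$ then propagates along $\beta$. Conversely, a
target with label $2$ is either such an input of some $b_\gamma$, or an
input of a box in state $2$. In the second case, a target with label $2$
points at that box. Induction from the root, using (B), proves the claim.

Next, $\alpha$ is canonical. A smaller address of $t$ would have the form
$\delta'i$, with $b_{\delta'}=b_\delta$ and $\delta'\neq\delta$. By (A),
$\delta'$ would be left of $\delta$, so $\delta'\preceq\alpha$. The claim
would then put $b_\delta$ in state $2$, a contradiction. Thus the search is
the labelling
\[ \lambda_t(u)=
\begin{cases}
2&\text{if }u\in C(t),\\
1&\text{if $u=t_\gamma$ for a proper prefix $\gamma$ of the canonical
  address of $t$},\\
0&\text{otherwise.}
\end{cases}\]

\emph{Existence.} Let $\alpha$ be the canonical address of $t$. Call the
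boxes $b_\gamma$, for proper prefixes $\gamma$ of $\alpha$, the \emph{path
boxes}. No address $\beta\preceq\alpha$ has $b_\beta$ equal to a path box
$b_\gamma$. Indeed, such a $\beta$ differs from $\gamma$, so by (A) it is
left of $\gamma$. Replacing the prefix $\gamma$ of $\alpha$ by $\beta$ would
give a smaller address of $t$.

It follows that the cases defining $\lambda_t$ are disjoint, and that every
path box is in state $1$. Consider the $i$th input of a path box
$b_\gamma$. Its addresses are the $\beta i$ with $b_\beta=b_\gamma$. If
$\beta i\preceq\alpha$, then (C) and the preceding paragraph show that
$\beta$ is a proper prefix of $\alpha$, and (A) gives $\beta=\gamma$. So this
input has label $2$ exactly when $\gamma i\preceq\alpha$. It has label $1$
exactly when $\gamma i$ is a proper prefix of $\alpha$. Hence each path box
descends along $\alpha$, except the last, which stops at $t$.

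Any other box has state $0$ or $2$, and has no input with label $1$. If its
state is $2$, all its inputs lie in $C(t)$ by (B). If its state is $0$, none
does, by (C). So $\lambda_t$ is a search.

\emph{Comparison.} Let $t,t'$ have canonical addresses $\alpha,\alpha'$. If
$\alpha\preceq\alpha'$, then $C(t)\subseteq C(t')$. Also, each proper prefix
of $\alpha$ is either $\preceq\alpha'$ or a proper prefix of $\alpha'$, by
repeated use of (C). Hence $\lambda_t\leq\lambda_{t'}$. The converse follows
by counting the labels $2$.
\end{proof}

\subsection{The search polynomial}

Take indeterminates $x,y,\xi,\eta$, and an indeterminate $z_{f,J}$ for each
morphism variable $f$ and each nonempty set $J$ of its outputs. We define
polynomials $W_f(\vec o,\vec\iota)$ that form a weight system for all real
values of the indeterminates.

Given $\vec o\in\Lambda^q$, put $J=\{j:o_j=\top\}$. If $J$ is empty, let
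$(s,s')=\bigvee_j o_j$ and $z=1$. Otherwise, let $(s,s')=(2,2)$ and
$z=z_{f,J}$. A \emph{double move} is a pair consisting of a move $\mu$ for
state $s$ and a move $\mu'$ for state $s'$, with $\mu_i\leq\mu'_i$ for all
$i$. It labels the $i$th input $\top$ if $\mu$ or $\mu'$ stops at $i$, and
$(\mu_i,\mu'_i)$ otherwise. Its weight is
\[ z\cdot x^{\#\{i\,:\,\mu_i=2\}}\,y^{\#\{i\,:\,\mu'_i=2\}}\cdot
   \xi^{[\mu\text{ is a stop}]}\,\eta^{[\mu'\text{ is a stop}]}, \]
where a bracket is $1$ if its condition holds and $0$ if not. Let
$W_f(\vec o,\vec\iota)$ be the total weight of the double moves that label
the inputs with $\vec\iota$. For $\vec o=\vec{\mathbf 0}$, the only double
move labels every input $\mathbf 0$ and has weight $1$, as required.

Let $Z_M$ be the polynomial \eqref{eqn-sum} for these weights. Let $P_M$ be
the part of the coefficient of $\xi\eta$ in $Z_M$ that has total degree $1$
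in the variables $z_{f,J}$.

\begin{prop}\label{prop-poly}
We have
\[ P_M=\sum_{t,t'} x^{\rk(t)}\,y^{\rk(t')}\,
   z_{f(b(t)),\,\{j(t),\,j(t')\}}, \]
where the sum is over the pairs of targets other than the root with
$\rk(t)\leq\rk(t')$ and $b(t)=b(t')$.
\end{prop}

\begin{proof}
Expanding \eqref{eqn-sum} gives one term for each consistent choice of a
double move at every box. The first and second moves define two labellings
$\lambda\leq\lambda'$ of the targets by $\{0,1,2\}$, both giving the root
the label $1$.

A term contributes to the coefficient of $\xi\eta$ when exactly one first
move is a stop, say at $t$, and exactly one second move is a stop, say at
$t'$. The targets with label $\top$ are then $t$ and $t'$. The term has
degree $1$ in the variables $z_{f,J}$ exactly when $t$ and $t'$ point at the
same box $b$.

Assume that they do. At any box other than $b$, the pair $(s,s')$ is the
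pair of its states under $\lambda$ and $\lambda'$, since no target with
label $\top$ points at it. At $b$, the pair $(s,s')$ is $(2,2)$. This is
again the pair of its states, because $\lambda(t)=2$ and $\lambda'(t')=2$.
So $\lambda$ and $\lambda'$ are searches stopping at $t$ and $t'$. By
Lemma~\ref{lem-search}, $\lambda=\lambda_t$, $\lambda'=\lambda_{t'}$, and
$\rk(t)\leq\rk(t')$.

Conversely, take a pair $t,t'$ as in the statement. By
Lemma~\ref{lem-search}, the searches $\lambda_t\leq\lambda_{t'}$ specify one
double move at each box. The same comparison of states shows that this
choice is consistent. Its weight is $\xi\eta$ times the displayed monomial.
\end{proof}

\begin{prop}\label{prop-reconstruct}
Suppose that the root of $M$ points at a box with exactly one output. Then
$P_M$ and the label of that box determine $M$ up to isomorphism.
\end{prop}

\begin{proof}
Identify targets with their ranks. No other target points at the box of the
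root, since $M$ is reduced and acyclic. The monomials of $P_M$ with equal
exponents of $x$ and $y$ list the other targets $t$, together with $j(t)$
and the label of $b(t)$. The remaining monomials say which targets point at
the same box. Every box is pointed at, so we know the boxes, their labels,
and the source of each target. It remains to find which target is the $i$th
input of a given box $b$.

Let $t$ be the target of least rank pointing at $b$, and let $\alpha$ be its
canonical address. By (A), the canonical address of the $i$th input of $b$
is $\alpha i$. So the canonical addresses form an ordered tree. In this
tree, the children of $t$ are the inputs of $b$, and all later targets
pointing at $b$ are leaves. We therefore know the number of children of
every node, listed in postorder. This list determines an ordered tree, as
in the evaluation of a postfix expression. Hence it determines the inputs of
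every box.
\end{proof}

\subsection{Proof of the main result}\label{sec-final}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Use the interpretation of Lemma~\ref{lem-generic}. The causal axioms are
sound for it. Conversely, let
$M,N:X_1\otimes\dots\otimes X_k\to Y_1\otimes\dots\otimes Y_l$ be terms that
are not equal by the axioms. By Lemma~\ref{lem-graphical}, their reduced
diagrams are not isomorphic.

Adjoin a classical object variable $R$, and morphism variables
$h_i:I\to X_i$ and $r:Y_1\otimes\dots\otimes Y_l\to R$. Put
\[ M'=r\circ M\circ(h_1\otimes\dots\otimes h_k),\qquad
   N'=r\circ N\circ(h_1\otimes\dots\otimes h_k). \]
The reduced diagram of $M'$ consists of that of $M$, the box $r$, and the
boxes $h_i$ for the inputs that are used. Each new label occurs at most
once. So an isomorphism between the reduced diagrams of $M'$ and $N'$ would
restrict to one for $M$ and $N$, and none exists.

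Proposition~\ref{prop-reconstruct} gives $P_{M'}\neq P_{N'}$, and hence
$Z_{M'}\neq Z_{N'}$. Choose real values of the indeterminates at which these
polynomials differ. By \eqref{eqn-sum}, the resulting formal interpretation
separates $M'$ from $N'$, and therefore $M$ from $N$. By
Lemma~\ref{lem-generic}, $\sem M\neq\sem N$.
\end{proof}

\section{Generalizations}\label{sec-general}

\subsection*{Linear maps}

The construction also gives a fixed dimension for a fragment of the language
considered in \cite{Sel}.

\begin{cor}
Suppose that every morphism variable has at least one input and at least one
output. An equation in the language of dagger symmetric monoidal categories
is derivable if it holds for all linear maps, with every object variable
interpreted as $\C^7$.
\end{cor}

\begin{proof}
Push all daggers onto the morphism variables. The diagrams are then reduced,
and each source has exactly one target. If they are not isomorphic, the
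proof above separates them by a sum \eqref{eqn-sum}. In this case that sum
is the usual contraction of the matrices $W_f$. These matrices treat $f$ and
$f^\dagger$ independently. This is harmless, since a polynomial in complex
variables and their conjugates vanishes identically only if it is the zero
polynomial.
\end{proof}

\subsection*{Systems of equations}

With the dimension fixed, an unknown circuit of a given type is a point of a
finite dimensional space. Hilbert's basis theorem then applies, as it does
for words \cite{AL} and for transducers \cite{SMK}. Below, equality means
equality by the causal axioms.

Adjoin finitely many morphism variables, called \emph{unknowns}, to the
signature. A \emph{solution} of an equation is a substitution of terms of
the original signature for the unknowns that makes the two sides equal.

\begin{cor}
Every set of equations in finitely many unknowns has a finite subset with
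the same solutions.
\end{cor}

\begin{proof}
Fix the interpretation of Theorem~\ref{thm-main} on the original signature.
Each equation gives finitely many real polynomials in the coordinates of the
unknowns. A substitution is a solution exactly when its denotation is a
common zero of these polynomials. The ideal that all the polynomials
generate is finitely generated, so finitely many equations suffice.
\end{proof}

Repeated substitution describes recursively defined circuits. A last
substitution $\tau$ supplies the base case.

\begin{cor}
The following problem is decidable. The input is a finite signature, terms
$M,N$ of the same type, and substitutions $\sigma_1,\dots,\sigma_k,\tau$ of
terms for morphism variables. The question is whether
$\tau(\sigma(M))=\tau(\sigma(N))$ for every composite $\sigma$ of the
$\sigma_i$.
\end{cor}

\begin{proof}
Let $S$ be the polynomial ring over $\Q$ in the coordinates of a formal
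interpretation. A substitution $\sigma$ induces an endomorphism $\sigma^\#$
of $S$, which sends the entries of $\sem L$ to those of $\sem{\sigma(L)}$
for every term $L$. Let $J_l$ be the ideal generated by the entries of
$\sem{\sigma(M)}-\sem{\sigma(N)}$, for the composites $\sigma$ of length at
most $l$.

The ideal $J_{l+1}$ is generated by $J_0$ and the sets $\sigma_i^\#(J_l)$.
So once $J_l=J_{l+1}$, the chain is constant. Such an $l$ exists by
Hilbert's basis theorem, and can be found with Gr\"obner bases. By
Theorem~\ref{thm-main}, the answer is yes exactly when $\tau^\#$ sends the
generators of $J_l$ to $0$.
\end{proof}

\subsection*{Unnormalized processes}

Without normalization, a box with no outputs is no longer trivial. Several
such boxes can read the same classical wire in no particular order. We use
this to prove Theorem~\ref{thm-negative}, by combining a variant of the
parity gadget of Cai, F\"urer, and Immerman \cite{CFI} with Gaussian
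elimination. We rely on the fact that the morphisms of the free gs-monoidal
category are the isomorphism classes of diagrams, reduced or not \cite{FL}.

\begin{proof}[Proof of Theorem~\ref{thm-negative}]
The morphism variables are $h:I\to A$, $o:A\to I$, and
$e:A\otimes A\otimes A\to I$. For a diagram $P:I\to A\otimes A$, let
$\overline P$ be $P$ with its outputs exchanged.

Given two such diagrams $P,Q$, define $[P,Q]$ as follows. Let $a_0,a_1$ be
the outputs of $P$, and $b_0,b_1$ those of $Q$. Let $c_0,c_1$ be the outputs
of two new boxes $h$. For each $(i,j,k)\in\{0,1\}^3$, add the box
\[ e(a_i,b_j,c_k)\ \text{ if $i+j+k$ is even},\qquad
   e(b_j,a_i,c_k)\ \text{ if $i+j+k$ is odd}. \]
The outputs of $[P,Q]$ are $c_0,c_1$. Each of the following changes reverses
the parity condition, so
\begin{equation}\label{eqn-bracket}
 [\overline P,Q]\cong[P,\overline Q]\cong[Q,P]\cong\overline{[P,Q]}.
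\end{equation}
For $i\geq1$, let $P_{0,i}$ consist of two boxes $h$, whose outputs are the
outputs of the diagram, and $i$ boxes $o$ reading the first of them. For
$i>k\geq1$, put
\[ P_{k,i}=[P_{k-1,k},P_{k-1,i}]. \]

\emph{For each $k$, the diagrams $P_{k,i}$ and $\overline{P_{k,i}}$, with
$i>k$, are pairwise non-isomorphic.} This is clear for $k=0$. For the
inductive step, put $P=P_{k-1,k}$. By \eqref{eqn-bracket}, it suffices to
show that $[P,Q]\cong[P,Q']$ implies $Q\cong Q'$, when $Q,Q'$ are among the
$P_{k-1,i}$ and $\overline{P_{k-1,i}}$ with $i>k$.

An isomorphism fixes $c_0,c_1$, and so preserves the set of eight boxes that
read them. It therefore preserves the partition into $\{a_0,a_1\}$ and
$\{b_0,b_1\}$: two of these four sources are in different parts exactly when
one of the eight boxes reads both. Delete the eight boxes and the two new
boxes $h$. What is then connected to $\{a_0,a_1\}$ is $P$, and what is
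connected to $\{b_0,b_1\}$ is $Q$ or $Q'$. So the isomorphism maps $P$ onto
one of $P,\overline P,Q',\overline{Q'}$. By induction, it maps $P$ onto $P$
and fixes $a_0,a_1$. The box $e(a_0,b_0,c_0)$ now forces it to fix $b_0$.
Hence $Q\cong Q'$.

\emph{On a set of size at most $n$, the diagrams $P_{d,d+1}$ and
$\overline{P_{d,d+1}}$ have the same value, where $d=\binom n2$.} Fix an
interpretation, and regard each $\sem P$ as a square matrix. There is a
bilinear map $\beta$ with $\sem{[P,Q]}=\beta(\sem P,\sem Q)$. For the same
reason as \eqref{eqn-bracket}, it satisfies
\[ \beta(X^T,Y)=\beta(X,Y^T)=\beta(Y,X)=\beta(X,Y)^T. \]
Write $X^-=(X-X^T)/2$. These identities give
$\beta(X,Y)^-=\beta(X^-,Y^-)$ and $\beta(X^-,X^-)=0$.

Let $U_k$ be the span of the matrices $\sem{P_{k,i}}^-$ for $i>k$. Then
$\dim U_0\leq d$. The space $U_k$ lies in the image of $U_{k-1}$ under
$\beta(X,-)$, where $X=\sem{P_{k-1,k}}^-\in U_{k-1}$. If $X=0$, then
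$U_k=0$. Otherwise $X$ is a nonzero vector in the kernel of this map, and
$\dim U_k<\dim U_{k-1}$. Thus $U_d=0$, and $\sem{P_{d,d+1}}$ is a symmetric
matrix.

The equation $P_{d,d+1}=\overline{P_{d,d+1}}$ therefore has the required
properties.
\end{proof}

Each bracket involves only six sources, so these counterexamples have
treewidth at most $5$. The two sides are also distinct as hypergraphs with
interfaces. Hence the completeness theorem for hypergraph categories
\cite{Kis} has no version in bounded dimension.

\subsection*{Smaller dimensions and feedback}

We do not know whether Theorem~\ref{thm-main} holds for qubits, or for
classical bits. A qubit has only four independent observables, and our
construction uses seven labels.

The argument also does not extend to arbitrary diagrams of dagger compact
closed categories. It needs a root from which every box can be reached
backwards, and it needs acyclicity. On a directed cycle, a finished branch
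can lead back to the current path and absorb it, so Lemma~\ref{lem-search}
fails. Theorem~\ref{thm-negative} does not apply to that language either,
because its proof uses copying. Whether some fixed dimension is complete for
all dagger compact closed categories is left open.

\begin{thebibliography}{99}

\bibitem{AL} M.~H. Albert and J.~Lawrence.
A proof of Ehrenfeucht's conjecture.
\emph{Theoretical Computer Science} 41:121--123, 1985.

\bibitem{CFI} J.-Y. Cai, M.~F\"urer, and N.~Immerman.
An optimal lower bound on the number of variables for graph identification.
\emph{Combinatorica} 12:389--410, 1992.

\bibitem{CJ} K.~Cho and B.~Jacobs.
Disintegration and Bayesian inversion via string diagrams.
\emph{Mathematical Structures in Computer Science} 29:938--971, 2019.

\bibitem{Choi} M.-D. Choi.
Completely positive linear maps on complex matrices.
\emph{Linear Algebra and its Applications} 10:285--290, 1975.

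\bibitem{CL} B.~Coecke and R.~Lal.
Causal categories: relativistically interacting processes.
\emph{Foundations of Physics} 43:458--501, 2013.

\bibitem{CG} A.~Corradini and F.~Gadducci.
An algebraic presentation of term graphs, via gs-monoidal categories.
\emph{Applied Categorical Structures} 7:299--331, 1999.

\bibitem{Fri} T.~Fritz.
A synthetic approach to Markov kernels, conditional independence and
theorems on sufficient statistics.
\emph{Advances in Mathematics} 370:107239, 2020.

\bibitem{FL} T.~Fritz and W.~Liang.
Free gs-monoidal categories and free Markov categories.
\emph{Applied Categorical Structures} 31, 2023. arXiv:2204.02284.

\bibitem{HHP} M.~Hasegawa, M.~Hofmann, and G.~Plotkin.
Finite dimensional vector spaces are complete for traced symmetric monoidal
categories. In \emph{Pillars of Computer Science}, LNCS 4800, pages
367--385. Springer, 2008.

\bibitem{JS} A.~Joyal and R.~Street.
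The geometry of tensor calculus, I.
\emph{Advances in Mathematics} 88:55--112, 1991.

\bibitem{Kis} A.~Kissinger.
Finite matrices are complete for (dagger-)hypergraph categories.
arXiv:1406.5942, 2014.

\bibitem{SMK} H.~Seidl, S.~Maneth, and G.~Kemper.
Equivalence of deterministic top-down tree-to-string transducers is
decidable. \emph{Journal of the ACM} 65(4), 2018.

\bibitem{Sel} P.~Selinger.
Finite dimensional Hilbert spaces are complete for dagger compact closed
categories. \emph{Logical Methods in Computer Science} 8(3:06):1--12, 2012.

\end{thebibliography}

\end{document}
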